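\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\omo}{\omega_1}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\A}{\mathcal A}
\newcommand{\leas}{\leq^*}

\title{A short proof that $\dd=\omo$ implies $\aaa=\omo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pelayo-G\'omez recently answered a question of Roitman by showing that
$\mathfrak d=\omega_1$ implies $\mathfrak a=\omega_1$. We give a short
proof of his theorem. One tower of sparse sets, chosen beforehand, takes
the place of his system of interval reservations, and the members of a
maximal almost disjoint family are then defined by a single formula.
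With no further adjustment, this family also has the two additional
properties that he obtained: it survives every $\omega^\omega$-bounding
forcing, and it is almost strongly separable.
\end{abstract}

\maketitle

\section{Introduction}

Two sets are \emph{almost disjoint} if their intersection is finite. A
\emph{MAD family} is an infinite family of pairwise almost disjoint
infinite subsets of $\om$ to which no further infinite subset of $\om$
can be added, and $\aaa$ is the smallest cardinality of such a family.
A set $D\subseteq\om^\om$ is \emph{dominating} if each function in
$\om^\om$ is eventually bounded by a member of $D$, and $\dd$ is the
smallest cardinality of such a set. Both cardinals are uncountable and
at most $\mathfrak c=2^{\aleph_0}$; see \cite{B10}.

Whether $\dd=\omo$ yields a MAD family of size $\omo$ was a
long-standing question of Roitman. It was answered in October 2026, and
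the purpose of this note is to give a simpler proof of the answer.

\begin{theorem}[Pelayo-G\'omez \cite{PG26}]\label{thm:main}
If $\dd=\omo$, then $\aaa=\omo$.
\end{theorem}

As observed in \cite{PG26}, it follows that $\aaa\leq\dd$ when
$\mathfrak c\leq\om_2$. Shelah had shown that
$\dd=\om_2<\aaa=\om_3$ is consistent \cite{S04}.

Before \cite{PG26}, the conclusion $\aaa=\omo$ had been derived from the
guessing principles $\diamondsuit_{\dd}$, by Hru\v{s}\'ak \cite{H01},
and $\diamondsuit(\bb)$, by Moore, Hru\v{s}\'ak and D\v{z}amonja
\cite{MHD04}. From $\dd=\omo$ alone, Raghavan and Shelah had obtained a
MAD family covered exactly by $\omo$ compact sets \cite{RS12}. For
regular uncountable $\kappa$, the analogue of Theorem~\ref{thm:main} is
due to Blass, Hyttinen and Zhang, and was strengthened in \cite{RS18}.

We keep the following strategy from \cite{PG26}. An infinite set $y$
meets all the intervals of some partition, the $\alpha$th in a list of
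length $\omo$. If $y$ is almost disjoint from the sets $a_\eta$,
$\eta<\alpha$, then domination also bounds the finite sets
$y\cap a_\eta$. By bookkeeping, some stage $\xi\geq\alpha$ is devoted to
this $\alpha$ and this bound. There one forms $a_\xi$ by taking
infinitely many intervals of the $\alpha$th partition and deleting the
tails of the sets $a_\eta$, $\eta<\alpha$, beyond the bound. (Such a
deletion of tails already occurs in \cite{H01}.) No point of $y$ is
deleted, so $y\cap a_\xi$ is infinite.

The difficulty is to make $a_\xi$ almost disjoint from the sets $a_\eta$
with $\alpha\leq\eta<\xi$, and most of the proof in \cite{PG26} is spent
on it. For each $\alpha$, a decreasing sequence of sets of reserved
intervals is built there together with the family. Each stage
distinguishes two cases and then runs an inner recursion that alternates
between using an interval and renewing a reservation. An invariant
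relating the reservations to the family is carried through successor and
limit stages.

We show that none of this is needed. Take all the partitions from one
tower $\langle T_\xi:\xi<\omo\rangle$, and let $f_\xi(n)$ be $n$ rounded
up to a point of $T_\xi$. At stage $\xi$, use the intervals that make up
the set
\[
 \{n:f_\alpha(n)=f_\xi(n)<f_{\xi+1}(n)\}.
\]
The functions $f_\xi$ increase modulo finite sets. So at almost every
point of this set the values $f_\eta(n)$ are constant for $\eta$ from
$\alpha$ to $\xi$, in the sense that $f_\eta(n)=f_{\eta+1}(n)$ for any
given $\eta\in[\alpha,\xi)$. Stage $\eta$, on the other hand, used only
points with $f_\eta(n)<f_{\eta+1}(n)$. This removes the difficulty before
any $a_\xi$ has been defined. Towers and dominating interval partitions
are standard tools \cite{B10}, and selecting the intervals of one set by
the points of a thinner one is also familiar; it is done with clubs in
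\cite[Section~3]{RS18}. What we add to \cite{PG26} is the use of the
displayed sets in place of the reservations.

The preservation theorem of \cite{PG26} comes out of the same argument.
By an \emph{outer model} we mean a transitive model of ZFC that includes
the ground model $V$ and has no new ordinals.

\begin{theorem}[Pelayo-G\'omez \cite{PG26}]\label{thm:preservation}
For each dominating family $D$ of size $\omo$, some MAD family of size
$\omo$ is still MAD in all outer models where $D$ is still dominating.
Hence no $\om^\om$-bounding forcing destroys it.
\end{theorem}

Sections~\ref{sec:tower}--\ref{sec:maximality} prove both theorems and
rely on no result of the papers above. Section~\ref{sec:separable},
which is not needed for them, recovers the remaining theorem of
\cite{PG26}.

\section{Intervals and a tower}\label{sec:tower}

We identify $m\in\om$ with $\{0,\dots,m-1\}$. Functions are compared
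pointwise by $\leq$, and a star, as in $\leas$ and $\subseteq^*$, allows
finitely many exceptions. For an infinite $T\subseteq\om$, a
\emph{$T$-interval} is a set $(s,t]$, where $s<t$ are consecutive
elements of $T$.

From now on, $D$ is a dominating family of size $\omo$, and
$\langle d_\xi:\xi<\omo\rangle$ lists all finite modifications of members
of $D$. If $h\leas d\in D$, then $\max(h,d)$ is on the list. Thus
\begin{equation}\label{eq:dom}
 \text{every $h\in\om^\om$ satisfies $h\leq d_\xi$ for some $\xi<\omo$.}
\end{equation}

Choose recursively infinite sets $T_\xi\subseteq\om$, for $\xi<\omo$,
such that
\begin{gather}
 T_\xi\subseteq^*T_\eta\text{ and }T_\eta\setminus T_\xi
   \text{ is infinite whenever }\eta<\xi,\label{eq:tower}\\
 d_\xi(s)\leq t\text{ whenever }s<t\text{ are in }T_\xi.
   \label{eq:sparse}
\end{gather}
To get $T_\xi$, take an infinite set almost contained in each member of
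the countable chain $\{T_\eta:\eta<\xi\}$, thin it out to satisfy
\eqref{eq:sparse}, and keep every second point.

Let $f_\xi(n)=\min\{t\in T_\xi:t\geq n\}$. By \eqref{eq:tower},
$f_\eta\leas f_\xi$ whenever $\eta\leq\xi$. For $\alpha\leq\xi<\omo$, put
\[
 E^\alpha_\xi=\{n\in\om:f_\alpha(n)=f_\xi(n)<f_{\xi+1}(n)\}.
\]

\begin{lemma}\label{lem:intervals}
\leavevmode
\begin{enumerate}
\item[(a)] For each infinite $y\subseteq\om$ there is $\alpha<\omo$ such
that $y$ meets every $T_\alpha$-interval.
\item[(b)] If $\alpha\leq\xi$, then $E^\alpha_\xi$ includes infinitely
many $T_\alpha$-intervals.
\item[(c)] If $\alpha,\beta\leq\eta<\xi$, then
$E^\alpha_\xi\cap E^\beta_\eta$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:dom}, take $\alpha$ with
$\min\{n\in y:n>s\}\leq d_\alpha(s)$ for all $s$. Now apply
\eqref{eq:sparse}.

(b) Every sufficiently large $t$ in the infinite set
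$T_\xi\setminus T_{\xi+1}$ is the right endpoint of a $T_\alpha$-interval
on which $f_\alpha\leq f_\xi\leq f_{\xi+1}$. On this interval
$f_\alpha=t$. Since $t\in T_\xi$, also $f_\xi=t$ there, and since
$t\notin T_{\xi+1}$, we have $f_{\xi+1}>t$ there.

(c) For all sufficiently large $n$,
\[
 f_\alpha(n)\leq f_\eta(n)\leq f_{\eta+1}(n)\leq f_\xi(n).
\]
If $n\in E^\alpha_\xi$, the outer terms are equal. If $n\in E^\beta_\eta$,
the inner terms are different. Both cannot happen.
\end{proof}

\section{The construction}\label{sec:construction}

Fix ordinals $\alpha_\xi\leq\xi$ and functions
$g_\xi\colon\alpha_\xi\to\om$, for $\xi<\omo$, such that
\begin{equation}\label{eq:list}
 \begin{gathered}
 \text{for every $\alpha<\omo$ and $h\colon\alpha\to\om$, there are}\\
 \text{uncountably many $\xi$ with $\alpha_\xi=\alpha$ and $h\leq g_\xi$.}
 \end{gathered}
\end{equation}
To do so, choose injections $e_\alpha\colon\alpha\to\om$. By
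\eqref{eq:dom}, each $h\colon\alpha\to\om$ lies below some
$d_\beta\circ e_\alpha$. List the functions $d_\beta\circ e_\alpha$
($\alpha,\beta<\omo$) in order type $\omo$, each uncountably often, and
let $g_\xi$ be the $\xi$th entry restricted to the ordinals below $\xi$.
The restriction leaves an entry with domain $\alpha$ unchanged once
$\xi\geq\alpha$.

Now define, by recursion on $\xi<\omo$,
\begin{equation}\label{eq:def}
 a_\xi=E^{\alpha_\xi}_\xi\setminus
   \bigcup_{\eta<\alpha_\xi}\bigl(a_\eta\setminus g_\xi(\eta)\bigr).
\end{equation}
Some of these sets may be finite. Let $\A$ consist of the infinite ones.

\begin{lemma}\label{lem:construction}
\leavevmode
\begin{enumerate}
\item[(a)] If $\eta<\xi$, then $a_\eta\cap a_\xi$ is finite.
\item[(b)] If $\alpha<\omo$ and $y\subseteq\om$ is almost disjoint from
$a_\eta$ for all $\eta<\alpha$, then $y\cap E^\alpha_\xi\subseteq a_\xi$
for some $\xi\geq\alpha$.
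\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\eta<\alpha_\xi$, then $a_\eta\cap a_\xi\subseteq g_\xi(\eta)$.
Otherwise $\alpha_\xi,\alpha_\eta\leq\eta<\xi$, and
Lemma~\ref{lem:intervals}(c) applies.

(b) By \eqref{eq:list}, there is $\xi$ with $\alpha_\xi=\alpha$ and
$y\cap a_\eta\subseteq g_\xi(\eta)$ for all $\eta<\alpha$. The union
removed in \eqref{eq:def} then contains no point of $y$.
\end{proof}

\section{Maximality and preservation}\label{sec:maximality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For uncountably many $\xi$ we have $\alpha_\xi=0$, and then
$a_\xi=E^0_\xi$ is infinite by Lemma~\ref{lem:intervals}(b). So by
Lemma~\ref{lem:construction}(a), $\A$ is an almost disjoint family of
size $\omo$.

Suppose that an infinite $y\subseteq\om$ is almost disjoint from every
member of $\A$, and hence from every $a_\xi$. Take $\alpha$ such that $y$
meets every $T_\alpha$-interval. Lemma~\ref{lem:construction}(b) gives
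$\xi\geq\alpha$ with $y\cap E^\alpha_\xi\subseteq a_\xi$. But
$y\cap E^\alpha_\xi$ is infinite by Lemma~\ref{lem:intervals}(b), a
contradiction. Thus $\A$ is MAD, and $\aaa=\omo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preservation}]
Build $\A$ from $D$ in $V$, and let $W$ be an outer model where $D$ is
dominating. A finite modification of a member of $D$ lies in $V$, so
\eqref{eq:dom} holds for $h\in W$, with the same list and with $\omo$
read as $\omo^V$. Consequently \eqref{eq:list} holds for $h\in W$, and
Lemmas~\ref{lem:intervals}(a) and~\ref{lem:construction}(b) hold for
$y\in W$. The other parts of the two lemmas concern only sets in $V$ and
are absolute. The preceding proof therefore shows that $\A$ is MAD in
$W$. An $\om^\om$-bounding forcing keeps $D$ dominating, which gives the
last assertion.
\end{proof}

\section{Almost strong separability}\label{sec:separable}

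Call a set $X$ of nonempty finite subsets of $\om$ \emph{positive} if,
whenever $B$ is the union of a finite set and finitely many members of
$\A$, some $x\in X$ is disjoint from $B$. Following \cite{BGHR}, $\A$ is
\emph{almost strongly separable} if each positive $X$ has infinitely many
elements included in one member of $\A$. MAD families with this property
are tight and Cohen-indestructible \cite[Sections~5 and~6]{BGHR}.

In \cite[Section~5]{PG26} this property is obtained by running the
construction on a specially ordered dominating sequence. Our family has
it as it stands. The proof adapts the closure argument given there.

\begin{theorem}\label{thm:separable}
The family $\A$ of Section~\ref{sec:construction} is almost strongly
separable.
\end{theorem}

\begin{proof}
Let $X$ be positive. For finite $F\subseteq\omo$, write
$B_F=\bigcup_{\eta\in F}a_\eta$. By positivity and \eqref{eq:dom}, there
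is $\gamma(F)<\omo$ such that, for every $s\in\om$, the set
$(s,d_{\gamma(F)}(s)]\setminus B_F$ includes an element of $X$. Choose
$\alpha<\omo$ with $\gamma(F)<\alpha$ for all finite $F\subseteq\alpha$,
and let $I_0,I_1,\dots$ be the $T_\alpha$-intervals. For each such $F$ we
have $T_\alpha\subseteq^*T_{\gamma(F)}$. So by \eqref{eq:sparse},
$I_j\setminus B_F$ includes an element of $X$ for all but finitely many
$j$.

Write $\alpha$ as the union of finite sets
$\varnothing=F_0\subseteq F_1\subseteq\cdots$. For each sufficiently large
$j$, pick $x_j\in X$ with $x_j\subseteq I_j\setminus B_{F_{k(j)}}$, where
$k(j)\leq j$ is as large as possible. Then $k(j)\to\infty$, so
$y=\bigcup_jx_j$ is almost disjoint from $a_\eta$ for all $\eta<\alpha$.
By Lemma~\ref{lem:construction}(b), $y\cap E^\alpha_\xi\subseteq a_\xi$
for some $\xi\geq\alpha$. By Lemma~\ref{lem:intervals}(b), $a_\xi$
includes infinitely many of the disjoint nonempty sets $x_j$. In
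particular $a_\xi$ is infinite, so it belongs to $\A$.
\end{proof}

\noindent\textbf{Use of AI.}
This note was written by Claude, an AI system made by Anthropic, with
\cite{PG26} as its starting point. The theorems are due to
Pelayo-G\'omez, and only the simplification is claimed here.

\end{document}
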